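\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Tachyon-free fixed points of higher derivative gravity\\[1mm]
and the dimension of their critical surface}

\vspace{8mm}
{\bf Abstract}
\end{center}

We derive in closed form the functional renormalization group flow of all five couplings of Higher Derivative Gravity, without expanding in any of them, for arbitrary cutoff shapes and a one-parameter family of metric parametrizations. For the exponential and linear splits we prove that there is no interacting fixed point with a positive Weyl-squared term. In an explicit interval of other splits a tachyon-free fixed point exists for every cutoff shape. Near one end of this interval we show that it has exactly three relevant directions. Removing the spin-two ghost by a field redefinition gives a flow that is independent of the split. For every cutoff shape this flow has a unique fixed point free of ghosts and tachyons, with a three-dimensional critical surface. For the optimized cutoff, this surface contains the whole tachyon-free weak gravity regime.

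\section{Introduction}

The most general parity-even action for the metric with at most four derivatives defines Higher Derivative Gravity (HDG):
\begin{equation}
\Gamma=\int d^4x\sqrt g\Big[\cV-ZR+\frac1{2\lambda}C^2+\frac1\xi R^2-\frac1\rho E\Big].
\label{action}
\end{equation}
Here $Z=1/16\pi G$, $\cV=2\Lambda Z$, $C$ is the Weyl tensor and $E$ is the Gauss--Bonnet density. The theory is renormalizable \cite{Stelle} and has an asymptotically free fixed point (FP) \cite{FT,AB}. Besides the graviton it propagates a spin-two ghost of squared mass $\lambda Z$ and a scalar of squared mass $-\xi Z/6$. For $Z>0$ it is therefore free of tachyons when $\lambda>0$ and $\xi<0$.

In the search for asymptotic safety, (\ref{action}) serves as an ansatz in the Functional Renormalization Group Equation (FRGE) \cite{WR}. At one loop this reproduces asymptotic freedom \cite{CP}. Fully interacting FPs were found on spheres \cite{LR} and on Einstein spaces \cite{BMS}, but these backgrounds do not separate $\lambda$, $\xi$ and $\rho$. Falls, Ohta and Percacci \cite{FOP} separated them, working to first order in $Z$. They found two interacting FPs with $\lambda>0$ and three relevant directions. One of them, called FP$_2$, is free of tachyons. The expansion in $Z$ prevented them from following the flow to weak gravity.

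Three later calculations avoid this expansion, and they do not give a common picture. Knorr \cite{Knorr} found an interacting FP, in a scheme that does not reduce to the universal one-loop beta functions. Sen, Wetterich and Yamada \cite{SWY} recovered the universal limit. Their interacting FP has $\lambda<0$ and exponents $3.1$, $2.4$, $10.9$, $-88.1$. Kawai and Ohta \cite{KO} used a higher derivative gauge fixing and cutoff, as in \cite{FOP}, and also found only an interacting FP with $\lambda<0$. They stressed that a numerical search cannot exclude FPs with $\lambda>0$, and that their existence may depend on the scheme. In all these works the FPs are located numerically, for particular cutoffs.

Here we treat existence and dimension analytically, for all cutoff shapes at once. We use a family of splits of the metric labelled by a number $p$. The tracefree fluctuation enters exponentially for $p=0$ and linearly for $p=-2$. Define
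\begin{equation}
p_\pm=\frac{-105\pm\sqrt{2561}}{20},\qquad p_+\simeq-2.72,\quad p_-\simeq-7.78 .
\end{equation}
We prove the following.
\begin{enumerate}
\item For $p_+<p\le1$ there is no FP with $0<\lambda\le\infty$. For $p_-<p<p_+$ there is a FP with $G>0$, $\lambda>0$, $\xi<0$. For $p$ close to $p_+$ it has three relevant directions and one irrelevant direction, besides the marginal $\rho$.
\item If a running field redefinition keeps $1/\lambda=0$, the flow is independent of $p$. It has exactly one FP with $G>0$ and $1/\xi\le0$. This FP has neither ghost nor tachyon, and it has three relevant directions with real exponents.
\item For the optimized cutoff, every trajectory of the latter flow that starts at weak gravity with $\xi<0$ tends to this FP in the UV.
\item At all these FPs the $a$-function equals $-413/180$.
\end{enumerate}
As in \cite{FOP,Knorr,SWY,KO}, we work at four-derivative order and in the single-metric approximation. Our gauge and cutoff operators differ from theirs, so our statements concern the same truncation but not their particular equations.

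Several ingredients are borrowed. Splits that remove $\cV$ from the Hessian appear in \cite{Falls,PV}, and families of splits in \cite{GKL,OPP}. The treatment of gauge modes follows \cite{Knorr,SWY}, and the Weyl Hessian is taken from \cite{BBT}. Running field redefinitions were developed in \cite{ERG}. In their applications to gravity \cite{BF,FFO} both curvature-squared couplings are removed, and with them the massive scalar, which we keep. Sect.~2 contains the evaluation of the traces and Sect.~3 the analysis of the flow.

\section{Beta functions}

\subsection{Two backgrounds are enough}

Let $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$ and
\begin{equation}
K=\frac1\lambda,\qquad L=-\frac6\xi,\qquad \kappa=\frac K6+\frac L3 .
\end{equation}
Since $E=C^2-2S^2+R^2/6$, the four-derivative part of (\ref{action}) is
\begin{equation}
\Big(\frac K2-\frac1\rho\Big)C^2+\frac2\rho S^2-\frac16\Big(L+\frac1\rho\Big)R^2 .
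\label{basis}
\end{equation}
Einstein backgrounds determine the coefficients of $1$, $R$, $C^2$ and $R^2$ in the FRGE. The coefficient of $S^2$ can then be read off from a single further geometry. We take the unit cylinder $\mathbb R\times S^3$, where $C=0$, $R=6$ and $S^2=3$. On both kinds of background the Ricci tensor is parallel, so the Lichnerowicz Laplacian $\Delta$ commutes with traces and divergences.

\subsection{Expansion and gauge fixing}

With $h_{\mu\nu}$ tracefree, and TF denoting the tracefree part, we write
\begin{equation}
g=(1+4\phi)^{1/2}\,\hat g,\qquad \hat g=\bar g\exp\Big(h+\frac p4(h^2)_{\rm TF}\Big).
\end{equation}
Then $\sqrt g=(1+4\phi)\sqrt{\bar g}$, so $\cV$ does not enter the Hessian. From now on we drop the bars. We impose $\nabla^\mu h_{\mu\nu}=0$ in the Landau limit, which leaves the scalar $\phi$ and a transverse tracefree (TT) tensor $h$. The gauge modes contribute $\frac12\Tr\log\Delta_1$ and the ghosts $-\Tr\log\Delta_1$, where
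\begin{equation}
(\Delta_1v)_\mu=-\nabla^2v_\mu-\tfrac12\nabla_\mu\nabla^\nu v_\nu-R_\mu{}^\nu v_\nu .
\end{equation}

Define $\Delta_0=\Delta-R/3$, and define $\Sigma$ by $h\Sigma h=S^{\mu\nu}h_{\mu\rho}h_\nu{}^\rho$. The standard expansion of the curvature in the exponential split \cite{PV} gives, for TT fields,
\[
\int R(\hat g)^{(2)}=-\frac14\int h\Big[\Delta-\frac R2+(p-2)\Sigma\Big]h,\qquad R(\hat g)^{(1)}=-S\cdot h .
\]
Including the conformal factor and completing the square, we obtain
\begin{equation}
\int(\sqrt gR)^{(2)}=\int\Big[-\frac14h\Delta_2h+6\psi\Delta_0\psi\Big],\qquad R^{(1)}=6\Delta_0\psi ,
\end{equation}
where
\begin{equation}
\psi=\phi-\frac16\Delta_0^{-1}S\cdot h,\qquad
\Delta_2=\Pi\Big[\Delta-\frac R2+(p-2)\Sigma+\frac23S\,\Delta_0^{-1}S\Big]\Pi
\end{equation}
and $\Pi$ is the TT projector. The shift $\phi\to\psi$ has unit Jacobian and contains no couplings. Because $\sqrt g$ is linear in the fluctuation,
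\[
\int(\sqrt gR^2)^{(2)}=\int\big[(R^{(1)})^2+2R(\sqrt gR)^{(2)}\big].
\]
The same shift therefore diagonalizes the $R^2$ term.

The quadratic part of $\frac12\int\sqrt g\,C^2$ is independent of $\phi$, and we write it as $\frac14\int hWh$. On Einstein spaces $W=\Delta_2(\Delta_2+R/6)$, see \cite[App.~C]{BBT}. In general we set
\begin{equation}
Y=W-\Delta_2^2-\frac R6\Delta_2 ,
\end{equation}
so that $Y=0$ on Einstein spaces. The quadratic Lagrangian is then
\begin{equation}
\frac14h\big[K\Delta_2^2+Z\Delta_2+\kappa R\Delta_2+KY\big]h-6\psi\Big[L\Delta_0^2+Z\Delta_0+\frac L3R\Delta_0\Big]\psi .
\end{equation}

We add cutoffs $r_2(\Delta_2)$ and $r_0(\Delta_0)$ inside the two brackets, and $r_1(\Delta_1)$ to $\Delta_1$. The $r_j(s)$ decay rapidly, do not vanish at $s=0$, and contain no scale other than $k$. We allow $r_2$ and $r_0$ to depend on the couplings, but not $r_1$. Put
\[
H_2=Ks^2+Zs+r_2,\qquad H_0=Ls^2+Zs+r_0 .
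\]
With a dot denoting $\partial_t=k\partial_k$, the FRGE reads
\begin{equation}
\dot\Gamma=\frac12\Tr\frac{\dot r_2}{H_2(\Delta_2)+\kappa R\Delta_2+KY}
+\frac12\Tr\frac{\dot r_0}{H_0(\Delta_0)+\frac L3R\Delta_0}
-\frac12\Tr\frac{\dot r_1}{\Delta_1+r_1}.
\label{frge}
\end{equation}
Up to four derivatives, each operator has an expansion
\begin{equation}
\Tr F(\Delta_j)=\int\frac{d^4x\sqrt g}{16\pi^2}\Big[b_0\!\int_0^\infty\! sF\,ds+b_2R\!\int_0^\infty\! F\,ds
+F(0)\big(b_CC^2+b_RR^2+b_SS^2\big)\Big].
\label{hk}
\end{equation}
The operators $\Pi$ and $\Delta_0^{-1}$ are singular only at zero momentum. That region contributes the local term proportional to $F(0)$ and, by power counting, terms of dimension six or more. As usual, isolated modes are omitted from the local expansion. The next two subsections derive Table~1.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
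\hline
 & $b_0$ & $b_2$ & $b_C$ & $b_R$ & $b_S$\\ \hline
$\Delta_2$ & $5$ & $-\frac53$ & $\frac{10}9$ & $-\frac{905}{2160}$ & $\frac{61}{36}+\frac{35}{18}p+\frac5{27}p^2$\\ \hline
$\Delta_0$ & $1$ & $\frac12$ & $\frac1{180}$ & $\frac{269}{2160}$ & $\frac1{180}$\\ \hline
$\Delta_1$ & $\frac{31}9$ & $\frac43$ & $-\frac{11}{180}$ & $\frac{506}{2160}$ & $\frac{41}{270}$\\ \hline
\end{tabular}
\caption{Coefficients in (\ref{hk}).}
\end{table}

\subsection{Graviton contribution}

For an operator $-\nabla^2+U$ with bundle curvature $\Omega$, the terms of first and second order in curvature in (\ref{hk}) are \cite{Vass}
\[
{\rm tr}\Big(\frac R6-U\Big),\qquad
{\rm tr}\Big[\frac{R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2}{180}+\frac12\Big(\frac R6-U\Big)^2+\frac{\Omega^2}{12}\Big].
\]
This gives the row of $\Delta_0$. On an Einstein space it also gives $(b_0,b_2,b_C,b_R)$ for the operator $\Delta-R/2$:
\begin{equation}
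\begin{array}{ll}
\text{tracefree tensors:}&(9,\ 0,\ \frac{21}{20},\ -\frac{189}{2160}),\\[1mm]
\text{vectors:}&(4,\ \frac53,\ -\frac{11}{180},\ \frac{716}{2160}),\\[1mm]
\text{scalars:}&(1,\ \frac23,\ \frac1{180},\ \frac{479}{2160}).
\end{array}
\label{ein}
\end{equation}
The TT coefficients are the first line minus the second. It remains to find $b_S(\Delta_2)$ and the traces containing $Y$, for which we use the cylinder.

\paragraph{Modes on the cylinder.}
A mode has frequency $\nu$, level $n$ and helicity $j=2,1,0$. Its degeneracy is $m_j(n^2-j^2)$, with $m_2=m_1=2$ and $m_0=1$, and
\[
\Delta=\nu^2+n^2-1+j^2 .
\]
A tracefree tensor has three orthogonal parts: $h_{00}$ together with the spatial trace, $h_{0i}$, and the tracefree part of $h_{ij}$. On these parts $-\nabla^2$ equals $\Delta$, $\Delta-2$ and $\Delta-6$ respectively. Let $\pi_0$ and $\pi_1$ be the fractions of the squared norm carried by the first two. Then
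\[
\Sigma=\tfrac12-\pi_1-\tfrac32\pi_0,\qquad (S\cdot h)^2=3\pi_0h^2 .
\]
For TT fields on a conformally flat space with parallel curvature, eq.~(3.2) of \cite{BBT} states that
\begin{align*}
hWh={}&(\nabla^2h)^2-4R^\mu{}_\rho h_{\mu\nu}\nabla^2h^{\nu\rho}+2R^{\mu\nu}h^{\alpha\beta}\nabla_\mu\nabla_\nu h_{\alpha\beta}
-6R_{\rho\sigma}R^{\sigma\mu}h_{\mu\nu}h^{\nu\rho}\\
&+2R^{\nu\rho}R^{\sigma\mu}h_{\mu\nu}h_{\rho\sigma}+\tfrac23(R^{\mu\nu}h_{\mu\nu})^2
+\big(R_{\mu\nu}^2-\tfrac49R^2\big)h^2+2RR^\mu{}_\rho h_{\mu\nu}h^{\nu\rho}.
\end{align*}
Evaluating this on the three parts, we get
\begin{align}
W&=(\Delta-4)^2+4\nu^2+4(\Delta-4)\pi_1+(6\Delta-16)\pi_0,\nonumber\\
\Delta_2&=\Delta-3+(p-2)\Sigma+\frac{2\pi_0}{\Delta-2}.
\label{cyl}
\end{align}
There is one TT mode for each harmonic, so these are eigenvalues. Transversality fixes $\pi_0$ and $\pi_1$, as follows. Here $'$ is the derivative along $\mathbb R$.

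For $j=2$ we have $\pi_0=\pi_1=0$, so $W=(\Delta-4)^2+4\nu^2$.

For $j=1$ put $h_{0i}=AV_i$ and $h_{ij}=B(\nabla_iV_j+\nabla_jV_i)$, with $V_i$ a transverse harmonic. Then $A'=(n^2-4)B$, and the squared norm is $2|A|^2+2(n^2-4)|B|^2$. Hence $\pi_0=0$, $\pi_1=1-\nu^2/(\Delta-4)$ and $W=\Delta(\Delta-4)$.

For $j=0$ let $\varphi$ be a scalar harmonic and $q=n^2-1$. Put
\[
h_{00}=A\varphi,\qquad h_{0i}=B\nabla_i\varphi,\qquad h_{ij}=-\tfrac13Ag_{ij}\varphi+D\big(\nabla_i\nabla_j+\tfrac q3g_{ij}\big)\varphi .
\]
Then $A'=qB$ and $B'=\frac13A+\frac23(q-3)D$. The squared norm is $\frac43|A|^2+2q|B|^2+\frac23q(q-3)|D|^2$. Hence
\begin{equation}
\pi_0=\frac{8q(q-3)}{9Q},\qquad \pi_1=\frac{4\nu^2(q-3)}{3Q},\qquad W=Q\equiv\Delta^2-\frac{8\Delta+4\nu^2}{3}.
\end{equation}

We now expand for large $\Delta$ at fixed $u=\nu^2/\Delta$:
\[
\Delta_2=\Delta+e_1+\frac{e_2}\Delta+\dots,\qquad \Sigma=\Sigma_1+\frac{\Sigma_2}\Delta+\dots,\qquad Y=Y_1\Delta+Y_2+\dots
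\]
At $p=0$ one finds $Y_1=4u-1$ for every helicity, and
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
j&e_1&e_2&\Sigma_1&\Sigma_2&Y_2\\ \hline
2&-4&0&\frac12&0&4\\
1&-2-2u&-8u&u-\frac12&4u&-2+10u-4u^2\\
0&-\frac{4+8u}3&\frac{8-64u-16u^2}9&\frac{8u-5}6&\frac{4+16u+16u^2}9&\frac{-20+88u-32u^2}9
\end{array}
\]
For general $p$ one must substitute
\begin{equation}
e_i\to e_i+p\Sigma_i,\qquad Y_1\to Y_1-2p\Sigma_1,\qquad
Y_2\to Y_2-2p(e_1\Sigma_1+\Sigma_2)-p\Sigma_1-p^2\Sigma_1^2 .
\label{pshift}
\end{equation}

\paragraph{Mode sums.}
The local expansion is obtained by replacing the sum over $n$ with an integral. In polar coordinates for $(\nu,n)$, the density of modes per unit volume is
\[
\frac{m_j}{16\pi^2}\,d\Delta\;\frac2\pi\,d\theta\,\big[(\Delta+1-j^2)\sin^2\theta-j^2\big],\qquad 0<\theta<\pi .
\]
Integrating a function $f(u)$ over $\theta$ and summing over $j$ gives $\Delta\av f+\av f'+O(1/\Delta)$. In $\av f$ one replaces $u\to\frac14$, $u^2\to\frac18$ and sums with weights $m_j$. We need $\av f'$ only for linear $f$, where it equals $\sum_jm_j(1-3j^2)f(\frac12)$. At $p=0$,
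\begin{gather*}
\av{e_1}'=\tfrac{292}3,\quad \av{e_2}=-\tfrac{46}9,\quad \av{e_1^2}=\tfrac{445}9,\\
\av{\Sigma_1}=0,\quad\av{\Sigma_1}'=-\tfrac{67}6,\quad \av{\Sigma_2}=\tfrac{28}9,\quad \av{\Sigma_1^2}=\tfrac{10}9,\quad \av{e_1\Sigma_1}=-\tfrac{20}9,\\
\av{Y_1}=0,\quad\av{Y_1}'=-25,\quad \av{Y_2}=\tfrac{70}9,\quad \av{Y_1^2}=5,\quad \av{Y_1e_1}=-\tfrac53,\quad \av{Y_1\Sigma_1}=\tfrac56 .
\end{gather*}

For one tower of helicity $j$, the heat trace of $\Delta$ is $(4\pi\tau)^{-2}e^{-\tau(j^2-1)}(1-2j^2\tau)$. Its $\tau^0$ coefficients, in units of $1/16\pi^2$, are $\frac{57}2$, $0$ and $\frac12$ for $j=2,1,0$. They add up to $\frac{115}2$ over the five towers. Expanding $F(\Delta_2)$ around $F(\Delta)$ and integrating by parts, we find that the coefficient of $F(0)$ is
\begin{equation}
36b_R+3b_S=\frac{115}2-\av{e_1}'-\av{e_2-\tfrac12e_1^2}=-10+\frac{35}6p+\frac59p^2 .
\label{b4}
\end{equation}
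This gives $b_S(\Delta_2)$.

Traces containing $Y$ vanish on Einstein spaces, so at this order they are proportional to $S^2$:
\begin{align}
\Tr[YF(\Delta_2)]&=-2c_1\int\frac{d^4x\sqrt g}{16\pi^2}\,S^2\int_0^\infty sF\,ds,\nonumber\\
\Tr[Y^2F(\Delta_2)]&=2c_2\int\frac{d^4x\sqrt g}{16\pi^2}\,S^2\int_0^\infty s^3F\,ds .
\end{align}
On the cylinder, the same expansion gives $-6c_1=\av{Y_1}'+\av{Y_2}-2\av{Y_1e_1}$ and $6c_2=\av{Y_1^2}$. Using (\ref{pshift}),
\begin{equation}
c_1=\frac{125-90p-30p^2}{54},\qquad c_2=\frac{45-30p+40p^2}{54}.
\label{c12}
\end{equation}

\subsection{Ghost contribution}

On an Einstein space, $\Delta_1$ equals $\Delta-R/2$ on transverse vectors and $\frac32\Delta_0$ on gradients. The transverse coefficients are the second line of (\ref{ein}) minus the third. The factor $\frac32$ multiplies $b_0(\Delta_0)$ by $\frac49$ and $b_2(\Delta_0)$ by $\frac23$, and leaves the other coefficients unchanged. This gives the first four entries of the last row of Table~1.

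On the cylinder, the $j=1$ modes have eigenvalue $\Delta-4$ and contribute $8-8=0$ to the coefficient of $F(0)$. The two $j=0$ modes mix through the matrix
\[
\Delta-{\rm diag}(0,4)+\tfrac12(\nu,\sqrt q)^T(\nu,\sqrt q),
\]
whose determinant is $\frac32Q$. In (\ref{b4}), $e_1$ and $e_2-\frac12e_1^2$ are the coefficients of $\Delta^{-1}$ and $\Delta^{-2}$ in the logarithm of the eigenvalue. Hence only the determinant matters. Since $Q=\Delta^2\big(1-\frac{8+4u}{3\Delta}\big)$,
\[
36b_R+3b_S=1+\tfrac{10}3+\tfrac{41}9=\tfrac{80}9 ,
\]
which gives $b_S(\Delta_1)=41/270$.

\section{Results}

\subsection{Beta functions}

We define
\begin{gather*}
I_{lm}=\frac12\int_0^\infty\frac{s^l\dot r_2}{H_2^m}\,ds,\qquad
J_{lm}=\frac12\int_0^\infty\frac{s^l\dot r_0}{H_0^m}\,ds,\\
\Phi_l=\frac12\int_0^\infty\frac{s^{l-1}\dot r_1}{s+r_1}\,ds,\qquad
\zeta_j=\frac{\dot r_j(0)}{2r_j(0)} .
\end{gather*}
Note that $\zeta_1=1$. Expanding (\ref{frge}) to second order in curvature and comparing with (\ref{basis}), we obtain
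\begin{gather}
16\pi^2\dot\cV=5I_{11}+J_{11}-\tfrac{31}9\Phi_2,\qquad 16\pi^2\dot Z=N,\nonumber\\
16\pi^2\dot K=2c,\qquad 16\pi^2\dot\kappa=-2d,\qquad 16\pi^2\partial_t(1/\rho)=a=c-\cA ,
\label{beta}
\end{gather}
where
\begin{align}
N&=\tfrac53I_{01}+5\kappa I_{22}-\tfrac12J_{01}+\tfrac13LJ_{22}+\tfrac43\Phi_1,\label{N}\\
c&=\big(\tfrac{47}{24}+\tfrac{35}{36}p+\tfrac5{54}p^2\big)\zeta_2+\tfrac1{120}\zeta_0-\tfrac2{135}+c_1KI_{12}+c_2K^2I_{33},\label{c}\\
d&=-\tfrac{29}{48}\zeta_2+\tfrac{89}{720}\zeta_0-\tfrac{11}{45}+T,\label{d}\\
T&=\tfrac53\kappa I_{12}+5\kappa^2I_{33}-\tfrac16LJ_{12}+\tfrac19L^2J_{33},\label{T}\\
\cA&=\tfrac{10}9\zeta_2+\tfrac1{180}\zeta_0+\tfrac{11}{180}.
\end{align}
No coupling has been assumed small. The anomalous dimensions are contained in $\dot r_2$ and $\dot r_0$. The parameter $p$ appears only in $c$.

When the dimensionless couplings are stationary, dimensional analysis gives $r_j=k^4\tilde r_j(s/k^2)$ for $j=2,0$. Thus $\zeta_2=\zeta_0=2$, and
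\begin{equation}
c=c_0+c_1KI_{12}+c_2K^2I_{33},\qquad d=T-\frac{217}{180},\qquad \cA=\frac{413}{180},
\label{stat}
\end{equation}
with
\begin{equation}
c_0=\frac{1058+525p+50p^2}{270}=\frac5{27}(p-p_+)(p-p_-).
\end{equation}
In this case $\frac12\dot r_2=2H_2-sH_2'-Zs$. Recognizing the total derivatives of $s^2/H_2$ and $s^4/H_2^2$, we find for $K>0$
\begin{equation}
KI_{12}=1-KZ\int_0^\infty\frac{s^2ds}{H_2^2},\qquad K^2I_{33}=\frac12-K^2Z\int_0^\infty\frac{s^4ds}{H_2^3}.
\label{ident}
\end{equation}
The same identities hold with $L$, $J$ and $H_0$.

These identities provide a check. At $Z=0$ they give $c=c_0+c_1+c_2/2$, from which $p$ cancels. With $\omega=-3\lambda/\xi$ we find
\begin{equation}
c=\frac{133}{20},\qquad a=\frac{196}{45},\qquad 16\pi^2\partial_t\frac1\xi=d+\frac c6=\frac{10}9\omega^2+\frac53\omega+\frac5{36}.
\end{equation}
These are the universal one-loop coefficients \cite{AB}, which were not used in Sect.~2. As a second check, take $K=L=0$ and $\zeta_j=1$. On Einstein spaces Table~1 then gives $\frac{53}{45}C^2-\frac{571}{1080}R^2$, the known on-shell result for Einstein gravity \cite{CD}.

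\subsection{Fixed points}

\begin{prop}\label{nogo}
Let $p_+<p\le1$. For any cutoffs with $\dot r_2\ge0$ and $H_2>0$, there is no FP with $0\le K<\infty$, whatever the values of $\cV$, $Z$ and $L$.
\end{prop}
\begin{proof}
In this range $c_0$, $c_1$ and $c_2$ are positive, and $I_{12},I_{33}\ge0$. At a FP, (\ref{stat}) would give $c\ge c_0>0$, which contradicts $\dot K=0$.
\end{proof}

This covers the exponential and linear splits, and it agrees with the sign of $\lambda$ found in \cite{SWY,KO}. It also shows how an expansion in $Z$ can create a zero. Take $p=0$ and $r_2=K(k^4-s^2)\theta(k^2-s)$, a cutoff of the form used in \cite{FOP}. To first order in $Z$,
\[
c=\frac{133}{20}-\frac{331}{81}\frac{\lambda Z}{k^2}+\dots,
\]
which vanishes at a positive $\lambda$. The unexpanded function never falls below $c_0=529/135$.

For the remaining results we choose, in units where $k=1$,
\begin{equation}
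r_2=r_0=Z\,(P(s)-s),\qquad r_1=P(s)-s .
\label{cut}
\end{equation}
We call $P$ a {\it shape} if it is continuous and piecewise $C^1$, if $P(0)>0$, $P\ge s$ and $P-sP'\ge0$, and if $P-s$ and its derivative decay faster than any power. The last inequality says that the cutoff grows with $k$. The exponential cutoff is a shape, and so is the optimized cutoff $P=\max(s,1)$ \cite{Litim}.

We use the variables
\[
z=\frac{16\pi^2Z}{k^2}=\frac\pi{Gk^2},\qquad x=\frac{Kk^2}Z,\qquad y=\frac{Lk^2}Z,\qquad w=\frac x6+\frac y3,\qquad \eta=\frac{\dot Z}Z .
\]
After scaling out $Z$, eqs.~(\ref{N})--(\ref{T}) hold with $(K,L,\kappa)$ replaced by $(x,y,w)$, with $\zeta_2=\zeta_0=1+\eta/2$, and with
\begin{equation}
I_{lm}=\int_0^\infty\frac{s^lf\,ds}{(P+xs^2)^m},\qquad J_{lm}=\int_0^\infty\frac{s^lf\,ds}{(P+ys^2)^m},\qquad f=P-sP'+\frac\eta2(P-s).
\end{equation}
The flow is
\begin{equation}
\dot z=(\eta-2)z,\qquad \dot w=-\frac{2d}z-(\eta-2)w,\qquad \dot x=\frac{2c}z-(\eta-2)x,\qquad \eta z=N .
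\label{flow}
\end{equation}
The coupling $\cV/k^4$ does not feed back. It obeys a linear equation with exponent $4$, and so has a unique FP value for each FP of (\ref{flow}). The FPs of (\ref{flow}) are the solutions of $\eta=2$, $c=d=0$ and $z=N/2$.

Integration by parts gives $\Phi_1=\int\log(P/s)\,ds\ge\int(1-s/P)\,ds$. Hence, for $x,y\ge0$ and $0\le\eta\le2$,
\begin{equation}
J_{01}\le2\Phi_1,\qquad N\ge\tfrac13\Phi_1>0 .
\label{Npos}
\end{equation}

\begin{prop}\label{window}
Let $p_-<p<p_+$. For every shape there is a FP with $G>0$, $0<\lambda<\infty$ and $\xi<0$.
\end{prop}
\begin{proof}
At $\eta=2$, $c$ depends on $x$ only, and $c(0)=c_0<0$. Rescaling $s$ by $\sqrt x$ shows that $xI_{12}\to1$ and $x^2I_{33}\to\frac12$ as $x\to\infty$, so $c\to133/20$. Thus $c$ has a zero $x_*>0$. Fix $x=x_*$. At $y=0$, (\ref{ident}) gives $T\le\frac5{18}+\frac5{72}<\frac{217}{180}$. It also gives $T\ge\frac53wI_{12}-\frac16$, which diverges as $y\to\infty$. Thus $d$ has a zero $y_*>0$. Finally, $z_*=N/2>0$ by (\ref{Npos}).
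\end{proof}

The existence of a FP with the signs of FP$_2$ therefore depends on the split. The reason is that a change of $p$ adds to the Hessian a term proportional to $S_{\mu\nu}$, which vanishes on Einstein spaces. This suggests absorbing the $S^2$ term of the flow in a field redefinition.

A scale-dependent redefinition $\Psi$ adds $\int\Psi\cdot\delta\Gamma/\delta g$ to the left side of the FRGE \cite{ERG}. It also adds to the trace a term containing the derivative of $\Psi$ with respect to the fluctuation. We take $\Psi_{\mu\nu}=\gamma S_{\mu\nu}$, built from the background metric, so the latter term is absent. At $K=0$ the new term on the left is $\gamma Z\int\sqrt g\,S^2$, up to six-derivative terms that lie outside the truncation. The choice $16\pi^2\gamma Z=2c$ then keeps $K=0$ at all scales. The equations for $\cV$, $Z$ and $\kappa$ are unchanged, and now $a=-\cA$.

We call the resulting system the {\it reduced flow}. It is (\ref{flow}) with $x\equiv0$, $y=3w$ and the equation for $x$ deleted. It does not contain $p$.

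For $x=0$, $w\ge0$ and $\eta\ge0$ we have
\[
\partial_wJ_{lm}=-3mJ_{l+2,m+1},\qquad 0\le3wJ_{l+2,m+1}\le J_{lm}\le I_{lm}.
\]
Let $T^{\rm sc}=-\frac w2J_{12}+w^2J_{33}$ be the scalar part of $T$. Denoting derivatives by subscripts, we obtain
\begin{equation}
T^{\rm sc}_w\ge-\tfrac12I_{12},\qquad d_w=T_w\ge\tfrac76I_{12}+10wI_{33},\qquad 5I_{22}\le N_w\le\tfrac{15}2I_{22}.
\label{mono}
\end{equation}
The bound $J_{12}\le I_{12}$ holds separately for the part of $f$ that is linear in $\eta$. Hence $T_\eta\ge0$, and
\begin{equation}
2d_\eta\ge-\tfrac{173}{360}.
\label{deta}
\end{equation}

\begin{prop}\label{unique}
For every shape, the reduced flow has exactly one FP with $Z>0$ and $L\ge0$, and it has $L>0$. For $p=p_\pm$ this point is also a FP of the five-coupling flow, with no field redefinition.
\end{prop}
\begin{proof}
By (\ref{mono}), $T$ increases strictly from $0$ to $\infty$ with $w$. So $T=217/180$ has exactly one root $w_*>0$, and $z_*=N/2>0$ by (\ref{Npos}). At this point $c=c_0$, which vanishes for $p=p_\pm$.
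\end{proof}

\subsection{Scaling exponents}

\begin{prop}\label{dim}
For every shape the following hold.

(a) The FP of the reduced flow has three real positive exponents, one of which equals $4$.

(b) There is an $\epsilon>0$ such that, for $p_+-\epsilon<p<p_+$, the five-coupling flow has a FP with $G>0$, $0<\lambda<\infty$ and $\xi<0$ whose exponents are real, three of them positive and one negative.

In both cases $\rho$ is marginal and is not counted.
\end{prop}
\begin{proof}
The exponent $4$ belongs to $\cV$. For the others we use $(\eta,w,x)$ as coordinates. Since $N$ is linear in $\eta$, we have $\hat z\equiv z-N_\eta=N|_{\eta=0}/\eta>0$. Differentiating $\eta z=N$ gives
\begin{equation}
\hat z\,\dot\eta=N_w\dot w+N_x\dot x-(\eta-2)N .
\label{etadot}
\end{equation}
At the FP, define
\[
A=\frac{2z}{\hat z},\quad B=\frac{2d_w}z,\quad \alpha=\frac{2c_x}z,\quad \beta=\frac{2d_x}z,\quad
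\tau_w=w+\frac{2d_\eta}z,\quad \tau_x=x-\frac{2c_\eta}z .
\]
The linearized equations are
\begin{gather*}
\delta\dot x=\alpha\,\delta x-\tau_x\delta\eta,\qquad
\delta\dot w=-B\,\delta w-\beta\,\delta x-\tau_w\delta\eta,\\
\delta\dot\eta=-A\,\delta\eta+(N_w\delta\dot w+N_x\delta\dot x)/\hat z .
\end{gather*}
Their eigenvalues $\vartheta$ are minus the scaling exponents.

Consider the FP of Proposition~\ref{unique}. There $A$, $B$ and $N_w$ are positive. Since $s\le P$, we have $I_{01}\ge I_{12}$, $I_{22}\ge I_{33}$ and $J_{22}\ge J_{33}$. Comparing (\ref{N}) with (\ref{T}), and using $J_{01}\le2\Phi_1$, we get $wN\ge T=217/180$. With $z=N/2$ and (\ref{deta}), this gives
\begin{equation}
z\tau_w\ge\frac{217-173}{360}=\frac{11}{90}.
\label{margin}
\end{equation}

(a) Set $\delta x=0$ and drop its equation. The characteristic polynomial is
\begin{equation}
\chi_2(\vartheta)=(\vartheta+A)(\vartheta+B)+\vartheta N_w\tau_w/\hat z .
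\end{equation}
It is positive at $\vartheta=0$ and negative at $\vartheta=-B$. Both roots are therefore real and negative.

(b) The full characteristic polynomial is
\[
\chi_3(\vartheta)=(\vartheta-\alpha)\chi_2(\vartheta)+\frac{\vartheta\,\tau_x}{\hat z}\big[N_x(\vartheta+B)-N_w\beta\big].
\]
Take first $p=p_+$ and $x=0$. Then $c_x=c_1I_{12}>0$, so $\chi_3(0)=-AB\alpha<0$. Moreover
\[
\chi_3(-B)=\frac{2BN_w}{\hat zz^2}\big[z\tau_w(d_w+c_x)+z\tau_xd_x\big].
\]
At $x=0$, eq.~(\ref{c}) with $c_0=0$ reads $c=(\eta-2)/270$, so $z\tau_x=-1/135$.

To bound $d_x$, note that the $I_{lm}$ decrease with $x$, and that $y=3w-x/2$ at fixed $w$. By (\ref{mono}),
\[
d_x\le-\tfrac16T^{\rm sc}_w\le\tfrac1{12}I_{12}\le\tfrac1{14}d_w .
\]
Together with (\ref{margin}), this shows that the bracket exceeds $\big(\frac{11}{90}-\frac1{1890}\big)d_w>0$. Thus $\chi_3$ has one root in each of the intervals $(-\infty,-B)$, $(-B,0)$ and $(0,\infty)$.

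Now lower $p$ slightly, so that $c_0$ becomes negative. Since $c_x>0$ and $d_w>0$, the implicit function theorem moves the FP to $x>0$, with $y$ still positive. The strict inequalities above persist.
\end{proof}

For the optimized cutoff, $f=1+\frac\eta2(1-s)$ on $[0,1]$ and vanishes elsewhere. Then $\Phi_1=1$, $\Phi_2=\frac12$, and at $x=0$
\begin{equation}
I_{01}=1+\frac\eta4,\qquad I_{11}=I_{12}=\frac12+\frac\eta{12},\qquad I_{22}=\frac13+\frac\eta{24},\qquad I_{33}=\frac14+\frac\eta{40}.
\label{opt}
\end{equation}
The $J_{lm}$ are elementary functions of $y$. The following values were evaluated by hand and are not used in any proof. The root of $T=217/180$ is $w_*\simeq0.622$, where
\[
(J_{01},J_{11},J_{12},J_{22},J_{33})\simeq(1.093,\ 0.397,\ 0.258,\ 0.124,\ 0.041).
\]
The resulting couplings are listed in Table~2. They are close to those of FP$_2$, except that the ghost has become infinitely heavy.

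\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $1/\lambda_*$ & $\xi_*$ & $Gk^2$ & $\Lambda/k^2$ & $a$\\ \hline
Proposition~\ref{unique} & $0$ & $-218$ & $1.35$ & $0.108$ & $-2.294$\\ \hline
FP$_2$ of \cite{FOP} & $0.040$ & $-287$ & $1.22$ & $0.140$ & $-2.741$\\ \hline
\end{tabular}
\caption{The ghost-free FP for the optimized cutoff, compared with FP$_2$.}
\end{table}

We find $A\simeq2.49$, $B\simeq2.53$ and $N_w\tau_w/\hat z\simeq0.64$. The exponents of the reduced flow are then $4.1$, $4$ and $1.5$. In the five-coupling flow at $p=p_+$ they are the same to this accuracy, and the irrelevant exponent is $-1.6$. As in \cite{FOP}, our count of three makes no reduction for the constant rescaling of the metric, which is inessential \cite{KO}.

\subsection{The weak gravity regime}

Since nothing has been expanded in $Z$, we can also follow the flow far from the FP.

\begin{prop}\label{global}
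For the optimized cutoff, every trajectory of the reduced flow that meets the region
\[
\Omega=\{w\ge0,\ z\ge3/2,\ 0<\eta\le5\}
\]
tends to the FP of Proposition~\ref{unique} as $k\to\infty$, for any initial value of $\cV$.
\end{prop}
\begin{proof}
From (\ref{N}), (\ref{d}), (\ref{mono}) and (\ref{opt}), throughout $\Omega$ we have
\begin{equation}
N\ge\frac52+\frac{7\eta}{24},\qquad \frac{N_w}z\le\frac23\Big(\frac52+\frac{5\eta}{16}\Big)\le\frac57N,\qquad -2d\le\frac{173}{360}\eta+\frac{29}{20}.
\label{bounds}
\end{equation}

{\it Trajectories stay in $\Omega$.} On $w=0$ we have $d<0$, so $\dot w>0$. On $z=3/2$ we have $N|_{\eta=2}>2z$, so $\eta>2$ and $\dot z>0$. On $\eta=5$, eqs.~(\ref{etadot}) and (\ref{bounds}) give
\[
\hat z\dot\eta=-3(N+wN_w)-\frac{2dN_w}z\le N\Big[-3+\frac57\Big(\frac{173}{72}+\frac{29}{20}\Big)\Big]<0 .
\]

{\it Trajectories are bounded.} For $w\ge2$, (\ref{mono}) gives $T\ge\frac7{12}w+\frac54w^2>6$. Then $d>0$, and $\partial_t(wz)=-2d<0$. For $w\le2$ and $z>z_1\equiv\frac12N|_{w=2,\eta=2}$ we have $\eta<2$, so $\dot z<0$. Thus $\max(z,\,wz/2,\,z_1)$ never increases. Each trajectory therefore stays in a compact subset of $\Omega$, where the flow is smooth.

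{\it There are no cycles.} In the coordinates $(z,w)$, the region $\Omega$ lies above the graph of a function of $w$, so it is simply connected. We have $\eta_z=-\eta/\hat z$ and $\eta_w=N_w/\hat z$. The divergence of the flow is then
\[
-\frac{2d_w}z-\frac1{\hat z}\Big[N+\Big(w+\frac{2d_\eta}z\Big)N_w\Big].
\]
By (\ref{deta}) and (\ref{bounds}), the bracket is at least $N\big(1-\frac57\cdot\frac{173}{360}\big)>0$. The divergence is negative, and Bendixson's criterion excludes periodic orbits.

By the Poincar\'e--Bendixson theorem, the limit set of each trajectory contains a FP. This FP is unique by Proposition~\ref{unique} and attractive by Proposition~\ref{dim}, so the trajectory converges to it. The linear equation for $\cV/k^4$ then has a convergent source, and its solution converges too.
\end{proof}

For any fixed $\xi<0$, all points with sufficiently small $Gk^2$ belong to $\Omega$. Every such weakly coupled $R+R^2$ theory thus lies on the critical surface, including those with the very large $R^2$ coefficient used in Starobinsky inflation.

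\subsection{The $a$-function}

The Euler coupling runs according to $\dot\rho=-a\rho^2/16\pi^2$. At any FP with finite $K$ and $L$ we have $c=0$, so (\ref{beta}) and (\ref{stat}) give
\begin{equation}
a_*=-\frac{413}{180}.
\end{equation}
The reduced flow gives the same value. It depends neither on $p$, nor on the cutoffs, nor on the position of the FP. It is smaller than the value $196/45$ at the asymptotically free FP. Any trajectory that descends from that FP to an interacting one therefore lowers $a$, as the $a$-theorem would suggest and as observed numerically in \cite{FOP}. We have not shown that such a trajectory exists.

\subsection{Spectrum}

At the FPs of Proposition~\ref{window}, both massive modes have positive squared mass, namely $k^2/x$ and $k^2/y$. The spin-two mode is still a ghost. Along the reduced flow this mode is absent, and the truncated action describes a graviton and a scalar of squared mass $k^2/3w$. Since trajectories cannot leave $\Omega$ toward the UV, the scalar never becomes tachyonic on the way from weak gravity to the FP.

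These statements concern the four-derivative action and do not prove unitarity. Six-derivative terms, including those generated by the redefinition, may change the poles and the exponents. Within the five-coupling flow, the count of relevant directions also remains open for FPs far from $p_+$.

\end{document}
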